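\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Xc}{{\mathcal X}}
\newcommand{\Yc}{{\mathcal Y}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\MRC}{MRC}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}

\subjclass[2020]{14E05, 14D06, 14L30, 14M22}
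\title{Galois covers and irrationality in families of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the degree of irrationality specializes in families of klt varieties of dimension $n$. If the very general fiber is a tower of Galois covers of $\P^n$ of total degree $d$, then every fiber has degree of irrationality at most $c_nd$. For a single Galois cover the factor $c_n$ can be removed exactly when $n\le 3$. For threefolds we also prove a polynomial bound with no Galois hypothesis, after passing to a cover of the special fiber of degree at most $d$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about how much more irrational a variety can become when it degenerates. For a variety $X$ of dimension $n$, the \textit{degree of irrationality} is
\[ \irr(X):=\min\{\deg f \mid f\colon X\dra \P^n \text{ is a dominant rational map}\}. \]
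In dimension one this is the gonality, which does not increase under specialization. The corresponding problem in higher dimensions was raised in \cite[\S4]{BDELU17} and \cite[Question 1.1]{CE}.

\begin{question}\label{ques}
Suppose that the very general member of a smooth proper family of complex varieties has degree of irrationality at most $d$. Does the same bound hold for every member?
\end{question}

\noindent Kontsevich and Tschinkel \cite{KT19} proved that it does for $d=1$. Chen and Stapleton \cite[Proposition C]{CS20} treated regular surfaces and strict Calabi--Yau threefolds. The result closest to ours is that of Chen and Esser \cite[Theorem 1.2]{CE}: the bound specializes in families of klt surfaces, provided that it is realized by a Galois cover. More recently, Bejleri, Chen, Church and DeVleming \cite{BCCD26} showed that the level sets of $\irr$ need not be constructible, even for surfaces.

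A \textit{klt family} will mean a flat proper morphism $\pi\colon\Xc\to B$ to a smooth connected complex curve whose fibers are all klt varieties. A generically finite dominant rational map is a \textit{Galois cover} if its extension of function fields is Galois. Our main theorem holds in every dimension.

\begin{theorem}\label{thm:main}
For each $n\ge1$ there is a constant $c_n$ with the following property. Let $\Xc\to B$ be a klt family of $n$-folds whose very general fiber has a dominant rational map $f$ of degree $d$ to $\P^n$, and let $b\in B$ be any point.
\begin{enumerate}
\item If $f$ is a composition of Galois covers, then $\irr(\Xc_b)\le c_n d$.
\item If $f$ is Galois and $n\le 3$, then $\irr(\Xc_b)\le d$.
\item If $f$ is Galois with group $G$ and $\Xc_b$ is not uniruled, then $G$ acts faithfully and birationally on $\Xc_b$ with rationally connected quotient.
\end{enumerate}
\end{theorem}

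\noindent The range of dimensions in (2) is optimal. For every $n\ge4$ the statement fails already for $d=1$ and terminal fibers \cite{Totaro16,Perry17}, so the constant in (1) cannot be omitted. This constant is independent of the number of covers being composed. Part (1) applies, for instance, to all maps with nilpotent monodromy group.

Our second result makes no assumption on the monodromy. A dominant rational map is \textit{almost holomorphic} if it restricts to a proper morphism between dense open subsets.

\begin{theorem}\label{thm:general}
Let $\Xc\to B$ be a klt family of $n$-folds whose very general fiber has degree of irrationality at most $d$, and let $b\in B$ be any point.
\begin{enumerate}
\item Either $\irr(\Xc_b)\le c_nd$, or there is an almost holomorphic map $\Xc_b\dra T$, where $0<\dim T<n$ and $T$ is a non-uniruled variety covered by curves of gonality at most $d$. For $n\le3$ this holds with $c_n$ replaced by $1$.
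\item If $n=3$, there are a threefold $X'$ and a dominant rational map $X'\dra\Xc_b$ of degree at most $d$ such that $\irr(X')\le d^4$.
\end{enumerate}
\end{theorem}

\noindent Part (1) gives a linear bound for several natural classes of varieties (Corollary~\ref{cor:unfibered}). Part (2) applies to all klt families of threefolds. It bounds the unirational degree of irrationality \cite{BDELU17} of every fiber by $d^4$, and its correspondence degree with $\P^3$ \cite{LM23} by $d^5$.

We do not settle Question~\ref{ques}. In particular, for an arbitrary map $f$ and $n\ge3$, we obtain no general bound on $\irr(\Xc_b)$ itself in the second case of Theorem~\ref{thm:general}(1). The constants $c_n$ come from the boundedness of Fano varieties, and we do not make them explicit.

Chen and Esser specialize the group action to the special fiber and recognize the quotient as a ruled surface of irregularity zero. In higher dimensions the irregularity no longer suffices, and uniruled fibers, on which the action may have no limit (Example~\ref{ex:nolimit}), can no longer be handled by classification. We instead consider proper maps from open subsets of the special fibers of all models of the family to non-uniruled varieties. The rational chain connectedness theorem of Hacon and M\textsuperscript{c}Kernan \cite{HM07} shows that these maps are governed by a single variety, and we prove that this property survives finite quotients (Theorem~\ref{thm:descent}). We also use the observation that a ruled, rationally connected threefold is rational, as in \cite{dFF13,CS20}.

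\subsection*{Conventions and Preliminaries}

Varieties are integral and defined over $\C$ unless stated otherwise, and $\sim$ denotes birational equivalence. A variety is \textit{rationally connected} if a smooth projective model of it is. A point is rationally connected, is not uniruled, and has $\irr=1$. We write $\Dom(V,T)$ for the set of dominant rational maps $V\dra T$.

The base of the maximal rationally connected fibration of a smooth projective model of $V$ is denoted $\MRC(V)$. We use the following facts from \cite[Chapter IV]{Kollar96} and \cite{GHS03}. The variety $\MRC(V)$ is not uniruled, and every dominant rational map from $V$ to a non-uniruled variety factors uniquely through it. If $V\dra V'$ is dominant with rationally connected general fibers, then $\MRC(V)\sim\MRC(V')$. A very general point of a non-uniruled variety lies on no rational curve.

\section{Partial fibrations and group quotients}

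This section prepares the proofs of both theorems. Its main result is Theorem~\ref{thm:descent}, which applies to any birational action of a finite group, whether or not the quotient is rational.

Fix a pointed smooth curve $(B,0)$, which we allow ourselves to shrink around $0$, and set $K=\C(B)$. Throughout, $L$ is the function field of a geometrically integral $K$-variety. A \textit{model} of $L$ is a normal variety $\Mc$, proper over $B$, with function field $L$. We write $M_0$ for its reduced fiber over $0$.

We will use the following theorem of Hacon and M\textsuperscript{c}Kernan \cite[Corollary 1.6]{HM07}; see also \cite[Lemma 2.8]{CE} for the last assertion.

\begin{theorem}\label{thm:HM}
A proper birational morphism onto a klt variety has rationally chain connected fibers. Its exceptional divisors are uniruled.
\end{theorem}

The total space of a klt family need not be $\Q$-Gorenstein. As in the proof of \cite[Lemma 2.8]{CE}, this can be repaired without changing the birational type of the special fiber.

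\begin{lemma}\label{lem:plt}
If $\Xc\to B$ is a klt family, then $\C(\Xc)$ has a klt model whose fiber over $0$ is a klt variety birational to $\Xc_0$.
\end{lemma}

\begin{proof}
By \cite[Theorem 5.41]{Kollar23}, near $\Xc_0$ there is a small projective modification $\Xc'\to\Xc$ such that $K_{\Xc'}$ is $\Q$-Cartier and relatively ample. The fiber $\Xc'_0$ is a prime divisor birational to $\Xc_0$. On its normalization, $K+\mathrm{Diff}$ is ample over $\Xc_0$ and differs from the pullback of $K_{\Xc_0}$ by an exceptional divisor. By the negativity lemma it is at most that pullback, so the normalization together with its different is a klt pair. Inversion of adjunction \cite[Theorem 5.50]{KM98} shows that $(\Xc',\Xc'_0)$ is plt near $\Xc'_0$. Hence $\Xc'$ is klt there, and the Cartier divisor $\Xc'_0$ is normal and klt.
\end{proof}

The next definition depends only on the field $L$.

\begin{definition}\label{def:fib}
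Let $P$ be a reduced proper scheme and $T$ a variety. A \textit{partial fibration} of $P$ over $T$ is a proper surjective morphism $\varphi\colon U\to T^\circ$, where $U\subseteq P$ is open and $T^\circ\subseteq T$ is dense and open. The set $U$ need not be dense.

We let $\Fib(L,T)$ be the set of partial fibrations over $T$ of the fibers $M_0$ of all models of $L$, modulo shrinking $T^\circ$ and pulling back along morphisms of models. Given $\varphi\in\Fib(L,T)$, $\varphi'\in\Fib(L,T')$ and $h\in\Dom(T,T')$, we say that $\varphi'$ \textit{extends} $h\circ\varphi$ if, on a common model and after shrinking $T^\circ$, we have $U\subseteq U'$ and $\varphi'|_U=h\circ\varphi$.
\end{definition}

Since $\varphi$ is surjective, there is at most one such $h$ for given $\varphi$ and $\varphi'$. The group $\Aut(L/K)$ acts on $\Fib(L,T)$ and preserves the relation of extension. A finite extension $L'\subseteq L$ gives a pullback map $\Fib(L',T)\to\Fib(L,T)$. Dominant morphisms between models are surjective on special fibers. Therefore pullback is injective, and the relation of extension can be checked after pullback.

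\begin{definition}\label{def:represent}
A non-uniruled variety $T$ \textit{represents} $L$ if for all non-uniruled varieties $T'$ there are bijections
\[ \Dom(T,T')\longrightarrow\Fib(L,T'),\qquad h\longmapsto\varphi_h, \]
such that $\varphi_{h'\circ h}$ extends $h'\circ\varphi_h$ whenever $h'\colon T'\dra T''$ is a dominant map to a non-uniruled variety. We then write $\varphi=\varphi_{\mathrm{id}}$.
\end{definition}

We first show that the function field of a klt family is represented. The following lemma is the essential step.

\begin{lemma}\label{lem:descend}
Let $\mu\colon P\to Q$ be a surjective morphism from a reduced proper scheme to a normal proper variety, with rationally chain connected fibers. If $T$ is not uniruled, then every partial fibration $\psi\colon U\to T^\circ$ of $P$ is pulled back from a partial fibration of $Q$, after shrinking $T^\circ$.
\end{lemma}

\begin{proof}
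Let $\tau\in T^\circ$ be very general. The fiber $\psi^{-1}(\tau)$ is proper, so it is closed in $P$. A rational curve that meets this fiber is contained in it, since otherwise its image would give a rational curve through $\tau$. Thus $\psi^{-1}(\tau)$ is a union of fibers of $\mu$.

Let $Q^\circ$ be the set of $p\in Q$ such that $\mu^{-1}(p)$ lies in $U$ and is contracted by $\psi$. It is open because $\mu$ is proper with connected fibers, and $\mu^{-1}(Q^\circ)$ contains $\psi^{-1}(\tau)$. The reduced image of $\mu^{-1}(Q^\circ)$ in $Q^\circ\times T$ maps properly and bijectively to the normal variety $Q^\circ$, hence isomorphically. So $\psi=\psi_Q\circ\mu$ over $Q^\circ$ for a morphism $\psi_Q\colon Q^\circ\to T$.

Now remove from $T^\circ$ the closed subset $\psi(U\setminus\mu^{-1}(Q^\circ))$, which does not contain $\tau$. Then $U=\mu^{-1}(\psi_Q^{-1}(T^\circ))$. Finally, $\psi_Q$ is proper over $T^\circ$ because $\psi$ is proper and $\mu$ is surjective.
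\end{proof}

\begin{proposition}\label{prop:klt}
Let $\Xc$ be a klt model of $L$ whose fiber $\Xc_0$ is a klt variety, and let $T'$ be non-uniruled. Then every dominant rational map $\Xc_0\dra T'$ is almost holomorphic, and the resulting map
\[ \Dom(\Xc_0,T')\longrightarrow \Fib(L,T') \]
is bijective. In particular, $\MRC(\Xc_0)$ represents $L$.
\end{proposition}

\begin{proof}
We may take $T'$ projective. For the first assertion, apply Theorem~\ref{thm:HM} and Lemma~\ref{lem:descend} to a resolution of indeterminacy $P\to\Xc_0$. The displayed map is injective because $\Xc_0$ is irreducible.

Every element of $\Fib(L,T')$ is defined on a model $\Mc$ that maps to $\Xc$. By Theorem~\ref{thm:HM}, the fibers of $M_0\to\Xc_0$ are rationally chain connected. Lemma~\ref{lem:descend} therefore gives surjectivity. The last assertion follows from $\Dom(\Xc_0,T')=\Dom(\MRC(\Xc_0),T')$, since composition of rational maps on $\Xc_0$ gives the extensions required in Definition~\ref{def:represent}.
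\end{proof}

We can now pass to quotients. No assumption on singularities appears in the next statement, so it can be applied repeatedly.

\begin{theorem}\label{thm:descent}
Suppose that $T$ represents $L$, and let $G\subseteq\Aut(L/K)$ be a finite group, viewed as a group of birational maps of the models of $L$.
\begin{enumerate}
\item There is a homomorphism $G\to\Bir(T)$, $g\mapsto\bar g$, such that $\varphi\circ g$ extends $\bar g\circ\varphi$.
\item The variety $\MRC(T/G)$ represents $L^G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Define $\bar g\in\Dom(T,T)$ by $\varphi\circ g=\varphi_{\bar g}$. Let $T'$ be non-uniruled and let $h\in\Dom(T,T')$. Then $\varphi_h\circ g$ extends $h\circ(\varphi\circ g)$, and hence it extends $(h\circ\bar g)\circ\varphi$. On the other hand, $\varphi_h\circ g=\varphi_{h_1}$ for some $h_1$, so it extends $h_1\circ\varphi$. This forces $h_1=h\circ\bar g$, that is,
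\begin{equation}\label{eq:equiv}
\varphi_h\circ g=\varphi_{h\circ\bar g}.
\end{equation}
Taking $h=\overline{g'}$ for $g'\in G$ shows that $g\mapsto\bar g$ is multiplicative. It preserves the identity, so each $\bar g$ is birational. This proves (1).

We claim that pullback identifies $\Fib(L^G,T')$ with $\Fib(L,T')^G$. Only surjectivity needs proof. Every model is dominated by a projective model $\Mc$ on which $G$ acts regularly: apply Chow's lemma, and then normalize the joint graph of the elements of $G$. Represent an invariant class by $\psi\colon U\to T'^{\circ}$ on such a model. As $G$ is finite, we may shrink $T'^\circ$ so that $U$ and $\psi$ are invariant. Taking $G$-invariants is exact in characteristic zero, so $M_0/G$ is the reduced special fiber of $\Mc/G$. Then $U/G\to T'^\circ$ is the required partial fibration.

By \eqref{eq:equiv}, we now have bijections
\[ \Fib(L^G,T')=\Dom(T,T')^G=\Dom(T/G,T')=\Dom(\MRC(T/G),T'). \]
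They satisfy the extension condition of Definition~\ref{def:represent}, because that condition can be checked after pullback to $L$.
\end{proof}

A map of low degree to projective space restricts the possible partial fibrations.

\begin{lemma}\label{lem:chains}
Suppose that $L$ has degree at most $d$ over a purely transcendental extension $K(u_1,\dots,u_n)$. If $\dim T>0$ and $\Fib(L,T)\neq\emptyset$, then a general point of $T$ lies on a curve of gonality at most $d$. In particular, a variety that represents $K(u_1,\dots,u_n)$ is a point.
\end{lemma}

\begin{proof}
Choose a partial fibration $\psi\colon U\to T^\circ$ on a projective model $\Mc$. By Bertini's theorem, two general points of the geometric generic fiber lie on an irreducible curve of gonality at most $d$, namely the preimage of a line. The scheme $\Mc\times_B\Mc$ is flat over $B$ with irreducible generic fiber, so it is irreducible. Thus any two points of $M_0$ are limits of such a general pair.

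Take the limit of the connecting curve as a stable map. Each component of the limit has gonality at most $d$ (see, e.g., \cite[Theorem B]{CS20}). So any two points of $M_0$ are joined by a chain of curves of gonality at most $d$.

Given $\tau\in T^\circ$, join a point of $\psi^{-1}(\tau)$ to a point outside it. Some curve of the chain meets this closed set without being contained in it. Its image is a curve through $\tau$, and gonality does not increase when passing to the image of a curve. For $d=1$ we conclude that $T$ is uniruled, which gives the last assertion.
\end{proof}

Finally we define the constants $c_n$. The following is a direct consequence of the minimal model program and Birkar's boundedness theorem, and we claim no novelty for it.

\begin{lemma}\label{lem:RC}
There are constants $c_m\ge1$ with $c_0=1$ and $c_kc_l\le c_{k+l}$ such that the following holds. If $V\dra T$ is dominant with rationally connected general fibers of dimension $m$, then $\irr(V)\le c_m\irr(T)$.
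\end{lemma}

\begin{proof}
Terminal Fano varieties of dimension $k$ form a bounded family \cite[Theorem 1.1]{Birkar21}. Hence there are integers $r_k,a_k$ such that, on every such variety $F$, the divisor $-r_kK_F$ is very ample of degree at most $a_k$. Both conditions can be checked over an algebraic closure, so they also hold over function fields of complex varieties. These fields are infinite, so a general linear projection gives a map $F\to\P^k$ of degree at most $a_k$ over the ground field. Let $c_m$ be the maximum of $\prod a_{k_i}$ over all partitions $m=\sum k_i$.

We argue by induction on $m$, the case $m=0$ being trivial. If $m>0$, then by \cite[Corollary 1.3.3]{BCHM10} the variety $V$ is birational over $T$ to a terminal Mori fiber space $V'\to S$, of some relative dimension $k>0$. The first paragraph gives $\irr(V)\le a_k\irr(S\times\P^k)\le a_k\irr(S)$. The general fiber of $S\dra T$ is rationally connected of dimension $m-k$, so the induction applies.
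\end{proof}

\section{Proofs of main results}

We begin with reductions common to both theorems. Call the given point $0\in B$. By \cite[Lemma 2.1]{Vial13}, a very general fiber is isomorphic to the geometric generic fiber over an isomorphism $\C\cong\overline K$. After a finite base change, which does not affect the fibers, we may therefore assume that $f$ is given by an extension
\[ K(u_1,\dots,u_n)\subseteq L=\C(\Xc) \]
of degree at most $d$. We may also assume that any given factorization of $f$ into Galois covers is defined over $K$, together with the actions of the Galois groups. By Lemma~\ref{lem:plt}, we may take $\Xc$ to be klt.

Let $v$ be the valuation of $L$ given by $\Xc_0$, and let $w$ be its restriction to $K(u_1,\dots,u_n)$. The residue field of $w$ is the function field of an $n$-fold $Y$, and we obtain a dominant map
\[ f_0\colon\Xc_0\dra Y,\qquad \deg f_0\le d. \]

By Zariski's lemma \cite[Lemma 2.45]{KM98}, the valuation $w$ is reached by repeatedly blowing up its center. Start with $\Yc^0=\P^n\times B$ and $E_0=\P^n\times\{0\}$. Let $V_j\subseteq E_j$ be the center of $w$ on $\Yc^j$. If $V_j\ne E_j$, let $\Yc^{j+1}$ be the normalized blow-up of $V_j$, and let $E_{j+1}$ be the exceptional divisor that dominates $V_j$. Inductively, $\Yc^j$ and $E_j$ are smooth at the generic point of $V_j$, and
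\begin{equation}\label{eq:tower}
E_{j+1}\sim V_j\times\P^{\,n-\dim V_j}.
\end{equation}
The process ends with $V_r=E_r\sim Y$, and $Y$ dominates every $V_j$.

In particular, $Y$ is birational to a product with $\P^1$. A variety of dimension at most $2$ is birational to the product of its MRC base and a projective space. Consequently,
\begin{equation}\label{eq:split}
Y\sim\MRC(Y)\times\P^k\ \text{ for some } k\ge1,\qquad\text{if } n\le3.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Write the extension as
\[ L=L_0\supseteq L_1\supseteq\dots\supseteq L_s=K(u_1,\dots,u_n),\qquad L_j=L_{j-1}^{G_j},\qquad \prod_j|G_j|=d. \]
By Proposition~\ref{prop:klt}, the variety $T_0=\MRC(\Xc_0)$ represents $L_0$. Applying Theorem~\ref{thm:descent} repeatedly, we find that $G_j$ acts birationally on $T_{j-1}$ and that $T_j=\MRC(T_{j-1}/G_j)$ represents $L_j$. By Lemma~\ref{lem:chains}, $T_s$ is a point.

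Put $m_j=\dim T_j$. Lemma~\ref{lem:RC} gives
\[ \irr(\Xc_0)\le c_{n-m_0}\irr(T_0),\qquad \irr(T_{j-1})\le |G_j|\,c_{m_{j-1}-m_j}\irr(T_j). \]
The subscripts of the constants add up to $n$, so $\irr(\Xc_0)\le c_nd$.

For the other two parts, we have $s=1$. Set $G=G_1$ and $T=T_0$. We have just shown that $T/G$ is rationally connected. Let $H\subseteq G$ be the stabilizer of $v$. This group acts birationally on $\Xc_0$, and $Y\sim\Xc_0/H$ by the theory of decomposition groups. Theorem~\ref{thm:descent}(1) shows that $\Xc_0\dra T$ is $H$-equivariant.

(3) Suppose that $\Xc_0$ is not uniruled, so that $T\sim\Xc_0$. On a $G$-equivariant model dominating $\Xc$, all other components of the special fiber are uniruled by Theorem~\ref{thm:HM}. Hence $H=G$, and $\Xc_0/G\sim T/G$ is rationally connected.

Suppose that $g\in G$ acts trivially on $\Xc_0$. It also fixes a local parameter of $B$, which is a local equation for $\Xc_0$. So it acts trivially on the tangent space of $\Xc$ at a general point of $\Xc_0$. Since it has finite order, it is the identity.

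(2) Let $n\le3$. If $\Xc_0$ is not uniruled, then $Y$ is rationally connected by (3), hence rational by \eqref{eq:split}, and we are done.

Otherwise $\dim T\le2$. Then $T/G$ is rational, so $Z=T/H$ satisfies $\irr(Z)\le[G:H]$. A general fiber of $Y\dra Z$ is dominated by a general fiber of $\Xc_0\dra T$, and is therefore rationally connected. Thus $\MRC(Y)\sim\MRC(Z)$. Since $\dim Z\le2$, \eqref{eq:split} gives $Y\sim Z\times\P^{\,n-\dim Z}$. We conclude that
\[ \irr(\Xc_0)\le|H|\cdot\irr(Y)\le|H|\cdot[G:H]=d. \qedhere\]
\end{proof}

Without a group action, we study the limit map $f_0$ directly.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(1) This time let $T=\MRC(Y)$. We have $\dim T<n$ because $Y$ is ruled. If $T$ is a point, then $\irr(Y)\le c_n$ by Lemma~\ref{lem:RC}, and $Y$ is rational when $n\le3$ by \eqref{eq:split}. Composing with $f_0$ gives the first alternative. If $\dim T>0$, then Proposition~\ref{prop:klt} and Lemma~\ref{lem:chains}, applied to $\Xc_0\dra Y\dra T$, give the second.

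(2) Let $n=3$. By Proposition~\ref{prop:klt} and Lemma~\ref{lem:chains},
\begin{equation}\label{eq:gon}
\text{every curve dominated by $\Xc_0$ has gonality at most $d$.}
\end{equation}
If $\dim T\le1$, then \eqref{eq:split} and \eqref{eq:gon} give $\irr(\Xc_0)\le d^2$, and we take $X'=\Xc_0$. So assume that $T$ is a surface. Then $Y\sim T\times\P^1$.

\smallskip
\textit{Step 1: a component of the target with small degree of irrationality.}
By \eqref{eq:tower}, $V_{r-1}$ is a non-ruled surface. Let $i$ be the least index for which $V_i$ is a non-ruled surface, and write $V=V_i\subset E=E_i$. Either $i=0$, or $V_{i-1}$ is a point, a curve or a ruled surface. In each case $E\sim C\times\P^2$ for a curve $C$ dominated by $\Xc_0$. Hence $\irr(E)\le d$ by \eqref{eq:gon}.

The map $Y\dra V$ factors through a generically finite map $h\colon T\dra V$. Choose a smooth model $\Mc$ of $L$ such that $M_0$ has simple normal crossings and such that there are morphisms $\Mc\to\Xc$ and $q\colon\Mc\to\Yc^i$. By Proposition~\ref{prop:klt}, the map $\Xc_0\dra T$ induces a partial fibration $\psi\colon U\to T^\circ$ of $M_0$. Shrink $T^\circ$ so that $h$ is a quasi-finite morphism on it. If $\widetilde X\subseteq M_0$ denotes the strict transform of $\Xc_0$, then $q=h\circ\psi$ on $\widetilde X\cap U$.

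\smallskip
\textit{Step 2: comparing the fibers of $q$ and $\psi$.}
Let $N$ be a component of $M_0$ such that $q(N)=V$ and $N\cap U$ dominates $T$. We claim that the image of
\[ (\psi,q)\colon N\cap U\to T\times V \]
has dimension $2$. This is clear for $N=\widetilde X$. Any other $N$ is uniruled by Theorem~\ref{thm:HM}. Since neither $T$ nor $V$ is uniruled, both maps then factor through $\MRC(N)$, which has dimension at most $2$. This proves the claim.

Now take a general point $\tau\in T^\circ$. Let $y=h(\tau)$, and choose $x\in\widetilde X\cap\psi^{-1}(\tau)$. Let $\Phi$ be the connected component of $q^{-1}(y)$ containing $x$. We show that
\begin{equation}\label{eq:Phi}
\Phi\subseteq\psi^{-1}(\tau).
\end{equation}
By connectedness, it suffices to show that a positive-dimensional irreducible component $\Gamma$ of $\Phi$ which meets $\psi^{-1}(\tau)$ is contained in it.

The components of $q^{-1}(V)$ of dimension at most $2$ have finite fibers over the general point $y$ of the surface $V$. So $\Gamma$ lies in a component $N$ of $M_0$ with $q(N)=V$. This $N$ meets $\psi^{-1}(\tau)$ and $\tau$ is general, so $N\cap U$ dominates $T$. By the claim, $\psi$ takes only finitely many values on $N\cap U\cap q^{-1}(y)$. It is therefore constant on $\Gamma\cap U$. As $\psi^{-1}(\tau)$ is closed in $M_0$, it contains $\Gamma$. This proves \eqref{eq:Phi}.

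\smallskip
\textit{Step 3: a component over $E$ that dominates $T$.}
Let $\Mc\to\mathcal Z\to\Yc^i$ be the Stein factorization of $q$. The variety $\Yc^i$ is normal, so by going-down the image point of $\Phi$ in $\mathcal Z$ lies on a prime divisor that dominates $E$. The strict transform of this divisor is a component $W$ of $M_0$ which meets $\Phi$ and satisfies $q(W)=E$. The map $W\to E$ has degree at most $d$, so
\[ \irr(W)\le d^2. \]

There are only finitely many choices for $W$. By \eqref{eq:Phi}, for one of them the set
\[ \{z\in W\cap U\mid q(z)=h(\psi(z))\} \]
has an irreducible component $\Sigma$ that dominates $T$. Since $q(\Sigma)\subseteq V\ne E$, the variety $\Sigma$ is a surface. Its divisorial valuation on $\C(W)$ lies over the divisorial valuation of $V$ on $\C(E)$. The residue degree is at most $[\C(W):\C(E)]$, so
\[ \deg(\Sigma\to T)\le\deg(\Sigma\to V)\le d. \]

\smallskip
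\textit{Step 4: the cover $X'$.}
We have $W\ne\widetilde X$, so $W$ is uniruled. It dominates the non-uniruled surface $T$, so it is birational to a conic bundle over the surface $D=\MRC(W)$, and $\psi|_W$ factors through $D$. The divisor $\Sigma$ dominates $D$ with degree at most $d$. After base change to $\Sigma$ the conic bundle has a section. This gives a dominant map $\Sigma\times\P^1\dra W$ of degree at most $d$, and hence $\irr(\Sigma\times\P^1)\le d^3$.

Both $\Xc_0$ and $\Sigma\times\P^1$ have degree at most $d$ over $T\times\P^1$. Let $\C(X')$ be a compositum of their function fields over $\C(T\times\P^1)$. Then $X'$ has degree at most $d$ over each of them, and $\irr(X')\le d^4$.
\end{proof}

Quadratic extensions are Galois, so in degree $2$ Theorem~\ref{thm:main} needs no hypothesis on the map. For surfaces this is \cite[Corollary 3.1]{CE}.

\begin{corollary}\label{cor:two}
Suppose that the very general fiber of a klt family of $n$-folds has degree of irrationality at most $2$. Then every fiber has degree of irrationality at most $2c_n$, and at most $2$ if $n\le3$.
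\end{corollary}

In arbitrary degree, the hypothesis on the map can be traded for a hypothesis on the special fiber.

\begin{corollary}\label{cor:unfibered}
In the setting of Theorem~\ref{thm:general}, suppose that $\Xc_b$ is one of the following:
\begin{enumerate}
\item a $\Q$-factorial projective variety of Picard number one;
\item a simple abelian variety;
\item a simply connected strict Calabi--Yau or irreducible holomorphic symplectic projective manifold.
\end{enumerate}
Then $\irr(\Xc_b)\le c_nd$, and $\irr(\Xc_b)\le d$ if $n\le3$.
\end{corollary}

\begin{proof}
We exclude the second alternative of Theorem~\ref{thm:general}(1). An almost holomorphic map to a variety of intermediate dimension gives a nonzero effective divisor that misses a complete curve. This is impossible in the first two cases, where every nonzero effective divisor is ample.

In the third case we use a theorem of Koll\'ar and Larsen \cite{KL09}: a dominant rational map from a simply connected projective manifold with trivial canonical bundle to a non-uniruled variety is the projection to a direct factor, followed by a generically finite map. The manifolds in (3) have no nontrivial direct factors.
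\end{proof}

We end with an example showing why the group is made to act on $\MRC(\Xc_0)$ rather than on $\Xc_0$, and why the map that bounds $\irr(\Xc_0)$ cannot always be the limit of $f$.

\begin{example}\label{ex:nolimit}
Let $C$ be a hyperelliptic curve $y^2=p(x)$. Consider the constant family with fiber $C\times\P^1$ over the $t$-line, and let $z$ be a coordinate on $\P^1$. For $t\ne0$ the map $f=(x,\,y+tz)$ is a double cover of the plane, with involution
\[ (x,y,z)\longmapsto(x,\,-y,\,z+2y/t). \]
This involution has no birational limit at $t=0$, and the group $H$ in the proof of Theorem~\ref{thm:main} is trivial. The invariant functions $x$, $y+tz$ and $((y+tz)^2-p(x))/t$ reduce to $x$, $y$ and $2yz$. Thus $f_0$ is birational, and its target $Y\sim C\times\P^1$ is not rationally connected. Nevertheless, Theorem~\ref{thm:descent} recovers the hyperelliptic involution on $\MRC(\Xc_0)=C$, and with it a map of degree $2$ from $\Xc_0$ to a rational surface.
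\end{example}

\begin{thebibliography}{BDELU17}

\bibitem[BCCD26]{BCCD26}
D.~Bejleri, N.~Chen, B.~Church, and K.~DeVleming, \emph{Irrationality and Noether--Lefschetz loci in the moduli space of K3 surfaces}, arXiv:2611.14294 (2026).

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BDELU17]{BDELU17}
F.~Bastianelli, P.~De~Poi, L.~Ein, R.~Lazarsfeld, and B.~Ullery, \emph{Measures of irrationality for hypersurfaces of large degree}, Compos. Math. \textbf{153} (2017), 2368--2393.

\bibitem[Bir21]{Birkar21}
C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. (2) \textbf{193} (2021), 347--405.

\bibitem[CE24]{CE}
N.~Chen and L.~Esser, \emph{Group actions and irrationality in surface families}, arXiv:2410.18427 (2024).

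\bibitem[CS20]{CS20}
N.~Chen and D.~Stapleton, \emph{Fano hypersurfaces with arbitrarily large degrees of irrationality}, Forum Math. Sigma \textbf{8} (2020), Paper No. e24.

\bibitem[dFF13]{dFF13}
T.~de~Fernex and D.~Fusi, \emph{Rationality in families of threefolds}, Rend. Circ. Mat. Palermo \textbf{62} (2013), 127--135.

\bibitem[GHS03]{GHS03}
T.~Graber, J.~Harris, and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[HM07]{HM07}
C.~D. Hacon and J.~M\textsuperscript{c}Kernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. \textbf{138} (2007), 119--136.

\bibitem[KL09]{KL09}
J.~Koll\'ar and M.~Larsen, \emph{Quotients of Calabi--Yau varieties}, Algebra, arithmetic, and geometry, Vol.~II, Progr. Math., vol.~270, Birkh\"auser, 2009, 179--211.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

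\bibitem[Kol96]{Kollar96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Kol23]{Kollar23}
J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge University Press, 2023.

\bibitem[KT19]{KT19}
M.~Kontsevich and Y.~Tschinkel, \emph{Specialization of birational types}, Invent. Math. \textbf{217} (2019), 415--432.

\bibitem[LM23]{LM23}
R.~Lazarsfeld and O.~Martin, \emph{Measures of association between algebraic varieties}, Selecta Math. (N.S.) \textbf{29} (2023).

\bibitem[Per17]{Perry17}
A.~Perry, \emph{Rationality does not specialize among terminal fourfolds}, Algebra Number Theory \textbf{11} (2017), 2193--2196.

\bibitem[Tot16]{Totaro16}
B.~Totaro, \emph{Rationality does not specialise among terminal varieties}, Math. Proc. Cambridge Philos. Soc. \textbf{161} (2016), 13--15.

\bibitem[Via13]{Vial13}
C.~Vial, \emph{Algebraic cycles and fibrations}, Doc. Math. \textbf{18} (2013), 1521--1553.

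\end{thebibliography}

\end{document}
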